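\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BD}{{\rm BD}}
\newcommand{\BT}{{\rm BT}_{24}}
\newcommand{\BO}{{\rm BO}_{48}}
\newcommand{\BI}{{\rm BI}_{120}}
\newcommand{\git}{/\!\!/}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Homogeneous spaces for $SL_2(\C)$ in affine five-space]
{Embeddings and nonextendable actions of homogeneous spaces for $SL_2(\C)$ in affine five-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finite subgroup $H$ of $SL_2(\C)$ we show that the cylinder over $SL_2(\C)/H$ is a hypersurface in $\A^5$.
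Hence all affine homogeneous spaces for $SL_2(\C)$ embed in $\A^5$, although the dimensions of their minimal presentations are unbounded.
We then determine all closed orbits of holomorphic $SL_2$-actions on $\C^n$ for $n\le 5$.
It follows that $SL_2(\C)/H$ is absolutely nonextendable for every finite $H$ other than the groups of order 1 and 3 and, possibly, the quaternion group.
For the cylinders, the groups of order 1 and 3 are the only exceptions.
We also answer a question of Freudenburg on holomorphic extension, and we lower the dimension he gives for a minimal presentation of $SL_2(\C)/\Z_n$ when $4$ divides $n$.
Finally, we prove that one affine space admits equivariant closed embeddings of all these homogeneous spaces, the action being allowed to vary, if and only if $SL_2(\C)$ acts on some affine space without fixed points.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=SL_2(\C)$, let $T$ be its diagonal torus and let $N$ be the normalizer of $T$.
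The affine homogeneous spaces for $G$ are the varieties $X_H=G/H$, where $H$ is $G$, $T$, $N$ or a finite group. Subgroups are considered up to conjugacy.
We compare three ways of embedding $X_H$ in an affine space: with a linear action on the ambient space, with an arbitrary action, and with no action.
The following terms are due to Freudenburg \cite{Fre25}.

\begin{definition}
Let $V$ be an affine $G$-variety. A {\bf presentation} of $V$ is an equivariant closed embedding of $V$ in a $G$-module, and it is {\bf minimal} if the module has the least possible dimension.
$V$ is {\bf absolutely nonextendable} if no algebraic $G$-action on $\A^{e(V)}$ admits an equivariant closed embedding of $V$. Here $e(V)$ is the embedding dimension of the variety $V$.
\end{definition}

Let $\mu(H)$ be the dimension of a minimal presentation of $X_H$. Let $\nu(H)$ be the least $n$ such that $X_H$ is a closed orbit of some algebraic action on $\A^n$. Then
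\[
e(X_H)\le\nu(H)\le\mu(H),
\]
and $X_H$ is absolutely nonextendable precisely when the first inequality is strict.

Freudenburg studies $\mu(H)$ for every $H$ (\cite{Fre25}, Theorem 3.9), and he finds one absolutely nonextendable homogeneous space, the surface $X_N$.

\begin{theorem}\label{Freud} {\rm (\cite{Fre25}, Theorem 1.7)}
$e(X_N)=4$ and $\nu(N)=\mu(N)=5$.
\end{theorem}

His proof rests on Panyushev's theorem that algebraic $G$-actions on $\A^4$ are linearizable \cite{Pan84}.
Two things are needed in order to treat the threefolds $X_H$.
The first is a good bound for $e(X_H)$; the general embedding theorem \cite{Kal91,Sri91} gives only $e(X_H)\le 7$.
The second is a substitute for linearization, which in dimension five is posed as a question in \cite{Fre24}.
Our first two theorems supply these.

\begin{theorem}\label{hyper}
Let $H$ be finite, and write the Du Val surface $\A^2/H$ as $z^2=g_H(r,s)$.
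\begin{itemize}
\item[{\bf (a)}] $X_H\times\A^1$ is isomorphic to the hypersurface
\[
\{(r,s,u,v,w)\in\A^5 \mid (1+ru+sv)^2=g_H(r,s)\}.
\]
In particular, $e(X_H\times\A^1)=5$.
\item[{\bf (b)}] $X_H$ is a complete intersection in $\A^5$, and $e(X_H)\in\{4,5\}$.
\end{itemize}
\end{theorem}

Holomorphic embeddings of $X_H$ in $\C^5$ exist by \cite{EG92,Sch97}; the embeddings above are algebraic.
We obtain them by Danielewski's fiber product argument \cite{Dan89}. That argument was applied to $\G_a$-bundles over the punctured plane in \cite{DF14}, and over punctured Du Val surfaces in \cite{DFM09}.
Our contribution is a bundle whose total space is an affine hypersurface.

\begin{theorem}\label{low}
Let $G$ act holomorphically on $\C^n$, or on any $n$-dimensional Stein manifold with the integral homology of a point. If $n\le 5$ and $X_H$ is a closed orbit, then $n\ge\mu(H)$.
In particular, $H$ is one of $G$, $T$, $N$, $1$, $\Z_3$ or the quaternion group $\BD_8$.
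\end{theorem}

Thus $\nu(H)\ge\min\{\mu(H),6\}$ for all $H$.
Moreover, the action on $X_N$ does not extend holomorphically to $\C^4$ for any closed holomorphic embedding. This answers Question 7.3 of \cite{Fre25}.
The proof combines Smith theory with slice representations, as do the studies of actions on acyclic spaces in \cite{Oli79,Fan95}.

These two theorems lead to our main result, which carries {\it Theorem\,\ref{Freud}} over to the threefolds.

\begin{theorem}\label{main}
Let $H\subset G$ be finite.
\begin{itemize}
\item[{\bf (a)}] If $H\ne\BD_8$, then $X_H$ is absolutely nonextendable if and only if $H\ne 1,\Z_3$.
\item[{\bf (b)}] The cylinder $X_H\times\A^1$, with $G$ acting trivially on $\A^1$, is absolutely nonextendable if and only if $H\ne 1,\Z_3$.
\end{itemize}
\end{theorem}

The spaces $X_G$ and $X_T$ are not absolutely nonextendable, so exactly one homogeneous space is left undecided.
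$X_{\BD_8}$ is absolutely nonextendable if and only if it is a hypersurface in $\A^4$, and we do not know whether it is.

The values $\mu(H)$ are listed in {\it Section\,\ref{present}}. One family needs to be corrected: when $4$ divides $n$ we find $\mu(\Z_n)=n+3$, whereas \cite{Fre25} gives $n+4$.

It is natural to ask whether $\nu(H)=\mu(H)$ for every $H$.
Our last theorem ties this to the fixed point problem for reductive groups (see \cite{Kra96}), which we do not treat here.

\begin{theorem}\label{high}
\begin{itemize}
\item[{\bf (a)}] Let $H$ have prime power order. If $X_H$ is a closed orbit of an algebraic action on $\A^n$ which has a fixed point, then $n\ge\mu(H)$.
\item[{\bf (b)}] The numbers $\nu(H)$ are bounded if and only if $G$ acts algebraically on some affine space without fixed points.
\end{itemize}
\end{theorem}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminaries}\label{prelim}

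\subsection{Subgroups and modules}
$\V_d$ denotes the $G$-module of binary forms of degree $d$ in $x,y$. Its $T$-weights are $d,d-2,\hdots,-d$.
The elements of $N\setminus T$ are the substitutions
\[
j_\lambda:(x,y)\mapsto(\lambda y,-\lambda^{-1}x),\quad\lambda\in\C^*,
\]
all of order 4. $N$ is a maximal closed complex subgroup of $G$.
The irreducible $N$-modules are the trivial module ${\bf 1}$, the sign character of $N/T$, and the two-dimensional modules $\rho_m=\langle x^m,y^m\rangle$ for $m\ge1$.

We use the following facts from Klein \cite{Kle}. The finite subgroups of $G$ are
\[
\Z_n\subset T,\qquad \BD_{4n}=\langle\Z_{2n},j_1\rangle\ \ (n\ge2),\qquad \BT,\qquad\BO,\qquad\BI .
\]
The only finite subgroups properly containing $\BT$ are copies of $\BO$ and $\BI$, and these two are maximal.
The least degrees of nonconstant invariant forms of $\BT,\BO,\BI$ are $6,8,12$.
The normalizer of $\BD_8$ is $\BO$. We have $\BO/\BD_8\cong S_3$ and $[\BO,\BO]=\BT$.
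Finally, $\A^2/H$ is the surface $z^2=g_H(r,s)$, with vertex $(0,0,0)$, where $g_H$ is as follows.
\[
\begin{array}{c|ccccc}
H&\Z_n\ (n\ge1)&\BD_{4n}&\BT&\BO&\BI\\ \hline
g_H&s^2+r^n&rs^2+r^{n+1}&s^3+r^4&s^3+r^3s&s^3+r^5
\end{array}
\]

\subsection{Closed orbits and slices}\label{slices}
Let $M$ be a connected smooth affine $G$-variety, or a connected Stein manifold with a holomorphic $G$-action.
If $p\in M$ has a closed orbit, its {\bf slice representation} is the $G_p$-module $T_pM/T_p(Gp)$.
The following statements belong to the slice theory of Luna \cite{Lun73} and, in the holomorphic case, Snow \cite{Sno82}.
\begin{enumerate}
\item[(S1)] Closed orbits have reductive stabilizers. The closure of a nonclosed orbit contains a unique closed orbit, whose dimension is smaller.
\item[(S2)] There is a subgroup $L$, the {\bf principal isotropy group}, which is the stabilizer of the general closed orbit. The stabilizer of any closed orbit contains a conjugate of $L$, and $L$ is conjugate to the principal isotropy group of every slice representation.
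\item[(S3)] In the algebraic case, let $\pi:M\to M\git G$ be the quotient, and let $p$ have a closed orbit with slice representation $\Sigma$. \'Etale locally near $\pi(p)$, the map $\pi$ is equivariantly isomorphic to $G\times^{G_p}\Sigma\to\Sigma\git G_p$ near the image of $0$. The stabilizers of closed orbits form finitely many conjugacy classes.
\end{enumerate}
The principal isotropy groups of $\V_2,\V_3,\V_4$ are $T,\Z_3,\BD_8$, respectively.
There are no one-dimensional orbits in $M$, since such an orbit would be a projective line.

\subsection{Smith theory}\label{smith}
Let $M$ be a Stein $G$-manifold with the integral homology of a point.
If $L\subset G$ is reductive, then $M^L$ is a closed complex submanifold with $T_p(M^L)=(T_pM)^L$.
If $P$ is a finite $\ell$-group, where $\ell$ is prime, then $M^P$ is $\F_\ell$-acyclic (\cite{Bre72}, III.7). In particular, $M^P$ is nonempty and connected.
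We will often use that a closed submanifold of full dimension in a connected manifold is the whole manifold.

\begin{lemma}\label{TN}
$M^T$ and $M^N$ are $\F_2$-acyclic, hence nonempty and connected.
\end{lemma}

\begin{proof}
The fixed sets of the 2-groups $\BD_8\subset\BD_{16}\subset\cdots$ form a decreasing chain of nonempty connected closed submanifolds. Their dimensions become constant, so the chain does too.
The union of these groups is dense in a maximal compact subgroup of $N$, so the last term of the chain is $M^N$.
For $M^T$, use $\Z_2\subset\Z_4\subset\cdots$.
\end{proof}

\section{Minimal presentations}\label{present}

A presentation of $X_H$ amounts to a vector in a $G$-module with closed orbit and stabilizer $H$.
Except in the row $4\mid n$, the modules below are those found in \cite{Fre25}. We give a short independent proof of the whole table.

\begin{theorem}\label{table}
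For each $H\ne G$, the vector $w\in W$ below defines a minimal presentation of $X_H$, and $W$ is the only module in which $X_H$ has a minimal presentation.
\[
\begin{array}{l|l|l|l}
H&W&w&\mu(H)\\ \hline
T&\V_2&xy&3\\
N&\V_4&x^2y^2&5\\
1&\V_1\oplus\V_1&(x,y)&4\\
\Z_2&\V_2\oplus\V_2&(xy,\,x^2+y^2)&6\\
\Z_n,\ n\ge3\text{ odd}&\V_n&x^n+y^n&n+1\\
\Z_n,\ n\ge6,\ n\equiv2\ ({\rm mod}\ 4)&\V_n&(x^{n/2}+y^{n/2})^2&n+1\\
\Z_n,\ 4\mid n&\V_{n+2}&xy(x^{n/2}+y^{n/2})^2&n+3\\
\BD_{4n}&\V_{2n}&x^{2n}+y^{2n}&2n+1\\
\BT&\V_6&xy(x^4-y^4)&7\\
\BO&\V_8&x^8+14x^4y^4+y^8&9\\
\BI&\V_{12}&xy(x^{10}+11x^5y^5-y^{10})&13
\end{array}
\]
\end{theorem}

\begin{proof}
{\it Existence.} In the rows $T$, $1$ and $\Z_2$, the orbit is a fiber of the discriminant, the determinant and the Gram matrix, respectively, and the stabilizer is as stated. The orbit of $x^2y^2$ is the image of that of $xy$ under the finite map $q\mapsto q^2$, and its stabilizer is $N$.
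In the remaining rows, every root of $w$ has multiplicity less than $\frac12\deg w$. So the orbit is closed and $G_w$ is finite (\cite{MFK}, Proposition 4.1).

For the last three rows, $w$ is Klein's invariant. No larger finite group has an invariant of that degree, so $G_w=H$.

For the cyclic and dihedral rows we claim that $G_w\subset N$.
If $H=\Z_n$ with $4\mid n$, this holds because $0$ and $\infty$ are the only simple roots of $w$.
Otherwise, the roots of $w$ are the vertices of a regular $m$-gon on the unit circle, where $m\ge3$.
A M\"obius transformation permuting them preserves the circle, and it preserves or reverses their cyclic order. It therefore lies in the dihedral group of the polygon, which proves the claim.

It is immediate that $G_w\cap T=H\cap T$. In the dihedral row, $j_1$ fixes $w$.
In the cyclic rows, no $j_\lambda$ fixes $w$. For $n$ odd, this is because $j_\lambda^2=-I$ does not fix $w$.
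For $n$ even, the middle term of $w$ is $2(xy)^a$ with $a$ odd, and $j_\lambda$ changes its sign. Hence $G_w=H$.

{\it Minimality and uniqueness.} Let $w'\in W'$ have closed orbit and stabilizer $H$, where $\dim W'\le\dim W$. We show that $W'\cong W$.

If $H$ is $T$, $N$, $\BT$, $\BO$ or $\BI$, then $W'$ has a summand $\V_d$ with $d>0$ and $\V_d^H\ne0$. The least such $d$ is $2,4,6,8,12$, respectively, so $W'\cong W$.

If $H=1$ or $\Z_2$, consider the nontrivial summands in which $w'$ has a nonzero component. For $H=1$, a three-dimensional orbit requires their sum to be $\V_3$ or $\V_1\oplus\V_1$. For $H=\Z_2$ their degrees are even, and the sum must be $\V_4$ or $\V_2\oplus\V_2$. By (S2), $\V_3$ and $\V_4$ do not occur.

In the other cases, $H\cap T=\Z_m$ with $m\ge3$. Since $w'$ is fixed by $\Z_m$ but not by $T$, some summand $\V_d$ has a nonzero weight divisible by $m$, so $d\ge m$.
This gives $W'\cong W$ unless $H=\Z_n$ with $4\mid n$. In that case $d$ is even, and we only need to exclude $d=n$.

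Suppose that $d=n$. The other summands have total dimension at most 2, and $\V_1^H=0$. So, up to a $G$-fixed vector,
\[
w'=ax^n+b(xy)^{n/2}+cy^n .
\]
If $ac=0$, then the closure of $Tw'$ contains a $T$-fixed vector, which is impossible for a closed orbit with finite stabilizer.
If $ac\ne0$, then $j_\lambda$ fixes $w'$ for $\lambda^n=c/a$, since $n/2$ is even. This is impossible as well.
\end{proof}

\begin{remark}{\rm
For $4\mid n$, Theorem 3.9 of \cite{Fre25} states that $\V_n\oplus\V_2$ is minimal.
Its proof excludes $\V_{n+2}$ by taking the $\Z_n$-invariants of degree $n+2$ to be $(xy)^2$ times those of degree $n$. The factor is in fact $xy$, which $j_1$ does not fix.
For example, the orbit of $xy(x^2+y^2)^2$ presents $X_{\Z_4}$ in dimension 7.}
\end{remark}

\section{The cylinder over $X_H$}\label{cylinder}

This section contains the proof of {\it Theorem\,\ref{hyper}}. Let $H$ be finite and let
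\[
S=\A^2/H=\{z^2=g_H(r,s)\},\qquad S^\circ=S\setminus\{(0,0,0)\}.
\]
Since $g_H(0,0)=0$, we have $S^\circ=S_r\cup S_s$, where $S_r$ and $S_s$ are the open sets $r\ne0$ and $s\ne0$.
We construct two principal $\G_a$-bundles over $S^\circ$ with affine total spaces.

The map $G\to\A^2\setminus\{0\}$ which takes the first row of a matrix is a principal $\G_a$-bundle, for left multiplication by lower triangular unipotent matrices.
Right multiplication by $H$ commutes with this action. It is free on $\A^2\setminus\{0\}$, because a nontrivial element of finite order in $G$ has no eigenvalue equal to 1.
By \'etale descent, $X_H\to S^\circ$ is a principal $\G_a$-bundle.

The second bundle is the affine hypersurface
\[
P=\{(r,s,u,v)\in\A^4\mid (1+ru+sv)^2=g_H(r,s)\}.
\]
Setting $z=1+ru+sv$ identifies $P$ with the subvariety $ru+sv=z-1$ of $S\times\A^2$.
Over the vertex of $S$ this equation reads $0=-1$, so $P$ maps into $S^\circ$.
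Let $t\in\G_a$ act by $(u,v)\mapsto(u+ts,v-tr)$.
Over $S_r$ we can solve for $u$, and $-v/r$ is an equivariant fiber coordinate. Over $S_s$ we can solve for $v$, and $u/s$ is such a coordinate.
So $P\to S^\circ$ is a principal $\G_a$-bundle.

The fiber product of these two bundles is a principal $\G_a$-bundle over $X_H$, and also over $P$. Both bases are affine, so both bundles are trivial:
\[
X_H\times\A^1\;\cong\;X_H\times_{S^\circ}P\;\cong\;P\times\A^1 .
\]
This is the isomorphism in part (a).
The subvariety $X_H\times\{0\}$ is cut out of the hypersurface $P\times\A^1$ by one regular function, so it is a complete intersection in $\A^5$.
Finally, $X_H$ has the homotopy type of $S^3/H$, so $H_3(X_H,\Z)\ne0$. Therefore neither $X_H$ nor its cylinder is an affine space, which gives $e(X_H)\ge4$ and $e(X_H\times\A^1)\ge5$.
{\it Theorem\,\ref{hyper}} is proved.

\section{Absolutely nonextendable $SL_2$-actions}\label{nonextend}

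\subsection{Closed orbits in dimension at most five}
Let $M$ be a Stein $G$-manifold of dimension $n\le5$ with the integral homology of a point.
We do not assume that $G$ has a fixed point. The next lemma takes the place of that assumption.

\begin{lemma}\label{Npoint}
If $p\in M$ has stabilizer $N$, then $n=5$, and as $N$-modules
\[
T_pM\cong\rho_2\oplus\rho_4\oplus{\bf 1}\cong\V_4 .
\]
\end{lemma}

\begin{proof}
The tangent space to the orbit is $\rho_2$. So $W:=T_pM=\rho_2\oplus\Sigma$, where $\dim\Sigma\le3$.
Let $F=M^{\BD_8}$. This is an $\F_2$-acyclic manifold on which $\BO$ acts.
Choose $\sigma\in\BT\setminus N$. Then $\sigma p\in F$, and the stabilizer of $\sigma p$ is $\sigma N\sigma^{-1}\ne N$. In particular, $\sigma p\notin M^N$ and $\sigma p\ne p$.

We claim that $\dim F\ge2$. Since $F$ is connected and contains two points, $\dim F\ge1$.
If $\dim F=1$, then $F$ is a noncompact Riemann surface with $H_1(F,\F_2)=0$, so it is a disc or a plane.
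Finite groups of automorphisms of these surfaces are cyclic. Then $\BT=[\BO,\BO]$ acts trivially on $F$, contradicting $\sigma p\ne p$. The claim follows.

We now know that $\dim W^{\BD_8}\ge2$. Since $F$ is connected and $F\ne M^N$, we also have $W^{\BD_8}\ne W^N$.
The only irreducible $N$-modules with a nonzero $\BD_8$-fixed vector are ${\bf 1}$ and the $\rho_m$ with $4\mid m$, and in each the fixed space is a line.
It follows that $\Sigma=\rho_m\oplus{\bf 1}$ with $4\mid m$. In particular, $n=5$.

The group $\Z_m$ acts trivially on $T_pF=W^{\BD_8}\subset\Sigma$. So the component through $p$ of the fixed set of $\langle\BD_8,\Z_m\rangle$ has the dimension of $F$, and is therefore equal to $F$.
Hence $\Z_m$ fixes $\sigma p$, that is, $\Z_m\subset\sigma N\sigma^{-1}$.
Elements of $N$ of order greater than 4 lie in $T$. So $m>4$ would imply $\Z_m\subset T\cap\sigma T\sigma^{-1}=\{\pm I\}$, which is false. Therefore $m=4$.
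\end{proof}

\begin{proof}[Proof of Theorem \ref{low}]
Let $X_H$ be a closed orbit in $M$. The case $H=G$ is trivial, and the case $H=N$ is {\it Lemma\,\ref{Npoint}}.
If $H=T$ or $H$ is finite, then $X_H$ is not acyclic, so $n>\dim X_H$. This settles $H=T$, $1$ and $\Z_3$.
By {\it Theorem\,\ref{table}}, it remains to show that any other finite $H$ equals $\BD_8$, and that $n=5$ in this case.

If $G$ has a fixed point, let $p$ be one. Otherwise, choose $p\in M^N$, using {\it Lemma\,\ref{TN}}. In the second case $G_p=N$, and the orbit of $p$ is closed by (S1).
Put $W=T_pM$. Either $W$ is a $G$-module of dimension at most 5, or $W\cong\V_4$ as an $N$-module by {\it Lemma\,\ref{Npoint}}.
In both cases, the weights of $W$ lie between $-4$ and $4$.

Suppose that $H$ has an element of prime power order $m>1$. After conjugating, $\Z_m$ fixes a point which $T$ does not fix.
Since $M^{\Z_m}$ is connected and contains $M^T$, we get $W^{\Z_m}\ne W^T$. Thus:
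\begin{equation}\label{weight}
\text{$W$ has a nonzero weight divisible by $m$.}
\end{equation}
In particular, $m\le4$. If $|H|$ is odd, then $H$ is cyclic, so $H=1$ or $\Z_3$.

Assume that $|H|$ is even, so that $-I\in H$. The fixed set $M'$ of $-I$ is a connected Stein $G$-manifold containing $X_H$ and $p$. By (S2), its principal isotropy group is finite.
If $p$ is fixed by $G$, then $T_pM'$ is a sum of modules $\V_d$ with $d$ even, of dimension at most 5, with finite principal isotropy group. This forces $T_pM'=W=\V_4$.

So in both cases $n=5$ and the weights of $W$ are $0,\pm2,\pm4$. By (\ref{weight}), $H$ is a 2-group with no element of order 8.
The slice representation at $p$ is the $G$-module $\V_4$ or the $N$-module $\rho_4\oplus{\bf 1}$. Each has principal isotropy group $\BD_8$, so $H$ contains a conjugate of $\BD_8$ by (S2).
The finite 2-subgroups of $G$ are cyclic or binary dihedral, and therefore $H=\BD_8$.
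\end{proof}

\subsection{The quaternion cylinder}
We use two theorems on affine surfaces.
First, a smooth affine surface which has a factorial coordinate ring and is dominated by an affine space is isomorphic to $\A^2$ \cite{Fuj79,MS80}. (Domination implies that units are constant and that the logarithmic Kodaira dimension is $-\infty$.)
Second, a closed curve in $\A^2$ which is isomorphic to $\A^1$ is the zero set of a variable \cite{AM75,Suz74}.

\begin{lemma}\label{Q8}
No algebraic $G$-action on $\A^5$ admits an equivariant closed embedding of $X_{\BD_8}\times\A^1$.
\end{lemma}

\begin{proof}
Suppose that $M=\A^5$ admits one, and let $\pi:M\to M\git G$ be the quotient.
The preceding proof and {\it Lemma\,\ref{Npoint}} show that the principal isotropy group is $\BD_8$, and that $T_pM\cong\V_4$ as a $G_p$-module for every $p\in M^N$.
So $M^T$ and $M^N$ are curves. By {\it Lemma\,\ref{TN}}, $M^T=M^N\cong\A^1$.

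By {\it Theorem\,\ref{low}} and (S2), the stabilizer of a closed orbit is therefore $\BD_8$, $N$ or $G$.
The corresponding slice representations are a trivial module of dimension 2, $\rho_4\oplus{\bf 1}$ and $\V_4$. Each has quotient $\A^2$, so $M\git G$ is a smooth surface by (S3).
Its coordinate ring is factorial, because $G$ is connected and has no nontrivial characters. Hence $M\git G\cong\A^2$.

The image of the cylinder in $M\git G$ is a closed curve isomorphic to $\A^1$, so it is the zero set of a variable $t$.
By (S1), a fiber of $\pi$ which contains a three-dimensional closed orbit consists of that orbit alone. So $t\circ\pi$ has no zero on $M^N\cong\A^1$, and it is therefore a constant $c$ there.

Over the open set $U=\{t\ne c\}\cong\C^*\times\C$, every closed orbit has stabilizer $\BD_8$. By (S3), $\pi$ is a fiber bundle over $U$ with fiber $G/\BD_8$. Consequently,
\[
M^{\BD_8}\cap\pi^{-1}(U)\longrightarrow U
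\]
is an \'etale Galois covering with group $\BO/\BD_8\cong S_3$.
Its total space is connected, being Zariski open in the smooth connected variety $M^{\BD_8}$.
This is impossible, since $\pi_1(U)\cong\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $H\ne1,\Z_3,\BD_8$. By {\it Theorem\,\ref{hyper}}, both $X_H$ and its cylinder have embedding dimension at most 5.
By {\it Theorem\,\ref{low}}, $X_H$ is not a closed orbit of any action on $\A^n$ with $n\le5$. So both varieties are absolutely nonextendable.

For $H=\BD_8$, part (b) follows from {\it Lemma\,\ref{Q8}} and $e(X_H\times\A^1)=5$.

For $H=1$ or $\Z_3$, we have $\mu(H)=4=e(X_H)$. Adding a trivial summand presents the cylinder in dimension 5. So neither variety is absolutely nonextendable.
\end{proof}

\section{Equivariant embeddings in higher dimension}\label{higher}

Here we prove {\it Theorem\,\ref{high}}. All actions in this section are algebraic.

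\subsection{Actions with a fixed point}
Let $G$ act on $M=\A^n$ with a fixed point $p$. Let $H$ have prime power order, and assume that $X_H$ is a closed orbit.
By {\it Section\,\ref{smith}}, $M^H$ is smooth and connected, hence irreducible.

Let $M_H\subset M^H$ be the nonempty set of points with closed orbit and stabilizer $H$.
By (S3), every point in a neighborhood of such a point has a closed orbit and a stabilizer conjugate to a subgroup of $H$. So $M_H$ is open in $M^H$, hence dense.
In particular, $M_H$ meets every Zariski neighborhood of $p$.
Applying (S3) at $p$, we find that the module $T_pM$ has a closed orbit with stabilizer $H$. Thus $n\ge\mu(H)$, which is part (a).

If every $G$-action on an affine space has a fixed point, then part (a) gives $\nu(\Z_\ell)=\ell+1$ for each odd prime $\ell$. This proves one implication in part (b).

\subsection{Actions without fixed points}
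For the converse, assume that $G$ acts on $M=\A^m$ without fixed points.

\begin{lemma}\label{covariant}
For some $d>0$ there is an equivariant morphism $f:M\to\V_d$ with no zeros.
\end{lemma}

\begin{proof}
Let $Z\subset M$ be the closed set of points with infinite stabilizer, with its reduced structure.
There are no orbits of dimension 0 or 1. By (S1), every orbit in $Z$ is therefore closed, with stabilizer conjugate to $T$ or $N$.
So the bundle map $Z\times\mathfrak{sl}_2\to TM|_Z$ has constant rank 2, and its kernel is a line subbundle.
Under the identification $\mathfrak{sl}_2\cong\V_2$, the kernel at $p$ is spanned by a form $q_p$ with nonzero discriminant. The rule
\[
f_0(p)=q_p^2/{\rm disc}(q_p)
\]
defines an equivariant morphism $Z\to\V_4\setminus\{0\}$. As $G$ is reductive, it extends to an equivariant morphism $f_0:M\to\V_4$.

By (S3), the finite stabilizers $L$ of closed orbits form finitely many conjugacy classes.
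Each $L$ has two algebraically independent invariant forms of degree $|L|$, namely the norms of two general linear forms.
We can therefore choose $d=4a$ so that $\dim\V_d^L>m$ for all of these $L$.

The equivariant morphisms $M\to\V_d$ which vanish on $Z$ form a finitely generated $\mathcal{O}(M)^G$-module. Let $h_1,\hdots,h_k$ be generators, and put
\[
f_c=f_0^{\,a}+c_1h_1+\cdots+c_kh_k,\qquad c\in\C^k .
\]
No $f_c$ has a zero on $Z$.

Let $\Omega=M\setminus\pi^{-1}(\pi(Z))$, where $\pi$ is the quotient map. This open set is the union of the closed orbits with finite stabilizer.
If $p\in\Omega$, then $Z\cup Gp$ is a disjoint union of closed $G$-stable sets. Extending equivariant morphisms from this union shows that the $h_i(p)$ span $\V_d^{G_p}$.
So the equation $f_c(p)=0$ has codimension greater than $m$ in $\C^k$.
Since $\dim\Omega\le m$, a general $f_c$ has no zero on $\Omega$.
The zero set of this $f_c$ is closed and $G$-stable and contains no closed orbit, so it is empty.
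\end{proof}

Fix $f$ and $d$ as in the lemma, and let $n\ge\max\{d,4\}$. Multiplication by $f(p)$ is an injective map $\V_{n-d}\to\V_n$ for every $p\in M$. We obtain an exact sequence of $G$-vector bundles
\[
0\longrightarrow M\times\V_{n-d}\stackrel{f}{\longrightarrow}M\times\V_n\longrightarrow E_n\longrightarrow0 .
\]
The rank of $E_n$ is $d$, independently of $n$. (The bundle $E_n$ is the pullback to $M$ of a Schwarzenberger bundle on $\mathbb{P}(\V_d)$; compare \cite{Sch61}.)
By the Quillen--Suslin theorem \cite{Qui76,Sus76}, $E_n$ is trivial as a vector bundle. Hence the total space of $E_n\oplus(M\times\V_2)$ is $\A^{m+d+3}$, with an algebraic $G$-action.

By {\it Lemma\,\ref{TN}}, there is a point $p\in M^N$. Its stabilizer is $N$ and its orbit is closed.
The form $f(p)$ is fixed by $T$, so it is a nonzero multiple of $(xy)^{d/2}$.
Therefore $\rho_n=\langle x^n,y^n\rangle$ injects, as an $N$-module, into the fiber $\V_n/f(p)\V_{n-d}$ of $E_n$.
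In $\rho_n\oplus\V_2$, consider
\[
w_1=(x^n+y^n,\,xy)\quad\text{and}\quad w_2=(x^n+y^n,\,0).
\]
Both have closed $N$-orbits. The stabilizer of $w_1$ in $N$ is $\Z_n$, and for even $n$ the stabilizer of $w_2$ is $\BD_{2n}$.
The part of the total space lying over $Gp$ is closed, and it is the bundle associated with the $N$-action on the fiber at $p$.
So $w_1$ and $w_2$ have closed $G$-orbits, with the same stabilizers.

Thus $\nu(H)\le m+d+3$ for all but finitely many $H$. The remaining $H$ satisfy $\nu(H)\le\mu(H)<\infty$.
{\it Theorem\,\ref{high}} is proved.

\section{Questions and remarks}

{\it Theorem\,\ref{hyper}} determines the embedding dimension of each cylinder, but it leaves two possible values for $e(X_H)$.

\begin{question}
Is $X_H$ a hypersurface in $\A^4$ for some finite $H$ other than $1$ and $\Z_3$?
\end{question}

Since $\nu(\BD_8)=5$, the case $H=\BD_8$ of this question is exactly the case missing from {\it Theorem\,\ref{main}}(a).

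Question 7.4 of \cite{Fre25} asks whether minimal presentations are unique. For the spaces $X_H$, the module is unique by {\it Theorem\,\ref{table}}, but the embedding need not be.
For general $c$, the orbit of $x^4+cx^2y^2+y^4$ is a minimal presentation of $X_{\BD_8}$. The automorphisms of the module $\V_4$ are scalars, so they preserve the $j$-invariant of the four roots, and this invariant varies with $c$.

\begin{question}
Is $\nu(H)=\mu(H)$ when $H$ is $\BT$, $\BO$ or $\BI$?
\end{question}

\end{document}
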